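\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\PT}{\mathcal{PT}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Instability of kinks in $\PT$-symmetric Klein--Gordon]
{On the nonlinear instability of spectrally stable kinks in $\PT$-symmetric Klein--Gordon field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

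\keywords{Klein--Gordon PDEs, $\PT$-symmetry, kinks, orbital instability, edge bifurcation}

\begin{abstract}
We study the kinks of a Klein--Gordon equation with an analytic nonlinearity and a localized gain--loss term $\eps\gamma(x)u_t$. For odd $\gamma$ and small $\eps$, a symmetric kink centered at the gain--loss interface is known to have purely imaginary spectrum. Our main result is that this kink is nevertheless orbitally unstable. The conclusion holds for every $\eps>0$, except possibly for one value when $\gamma$ is degenerate. The instability is carried by an exact solution which tends to the kink at an algebraic rate as $t\to-\infty$. For small $\eps$ we also determine when the threshold resonance turns into an unstable eigenvalue. It does so for the sine-Gordon kink placed slightly on the \emph{lossy} side of the profile $\gamma=-xe^{-x^2/2}$.
\end{abstract}

\maketitle

\section{Introduction}

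Systems whose amplification and absorption are exchanged by a spatial reflection have been studied intensively since the work of Bender and Boettcher \cite{BB}; see the review \cite{KYZ}. A Klein--Gordon model of this kind is obtained by adding a friction term $\eps\gamma(x)u_t$ with odd $\gamma$ to the conservative equation \cite{DFKSS,DKKSS}. Static solutions do not feel such a term. The model therefore has a kink centered at each point $x_0$, and one asks which of these kinks are stable.

The closest earlier work is that of Demirkaya, Kapitula, Kevrekidis, Stanislavova and Stefanov \cite{DKKSS}, which treats the linearization for small $\eps$. It shows that a symmetric kink with $x_0=0$ has purely imaginary spectrum and that a kink on the gain side has a positive eigenvalue. On the lossy side it finds stability up to a possible eigenvalue near the edge of the essential spectrum, with real part $O(\eps^3)$. The existence and sign of this eigenvalue are left open there. Borisov and Dmitriev \cite{BD} later expanded the eigenvalues that emerge from thresholds in a two-dimensional version of the problem.

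The nonlinear dynamics has been explored by simulations and by a formal collective coordinate equation \cite{K,SDBK}. That equation has a critical trajectory which comes to rest at the interface, and the time reversal of this trajectory suggests an instability. The equation ignores radiation and internal modes, however, and these can draw energy from the gain region. We know of no earlier result on the nonlinear stability of the centered kink for the PDE.

We prove the following.
\begin{enumerate}
\item For odd $\gamma\not\equiv0$, the centered symmetric kink is orbitally unstable for all $\eps>0$ with at most one exception. This includes the regime of small $\eps$ in which \cite{DKKSS} proves spectral stability. For the sine-Gordon and $\phi^4$ models there is no exception if $\gamma$ has one sign on $x>0$ (Corollary \ref{cor}).
\item More generally, and with no symmetry or smallness assumption, the instability extends to the closure of the set of centers at which the kink feels a net gain, with the same proviso (Theorem \ref{thm:main}).
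\item For small $\eps$, two explicit integrals decide whether the edge eigenvalue exists and whether it is unstable. This completes the count of unstable eigenvalues in the nondegenerate case (Theorem \ref{thm:count}). For the sine-Gordon model with the profile used in \cite{DKKSS}, the lossy side is \emph{unstable} near the interface (Theorem \ref{thm:gauss}).
\end{enumerate}

Solutions that approach a degenerate equilibrium like a power of time are classical for ODEs \cite{Kuz,KF}. Instability caused by a degenerate zero eigenvalue is known for Hamiltonian standing waves \cite{CP}. Here there is no conserved energy, and for general $\eps$ no polynomial bound on the linearized flow is available. We therefore construct an approximate solution with an \emph{exponentially} small error. The tool is a convolution equation in the Borel plane, an idea taken from summability theory for ODEs \cite{Cos}, combined with the momentum identity of the field equation.

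Section 2 fixes the setting. Section 3 deals with the quadratic eigenvalue problem, and Section 4 with the nonlinear equation. Section 5 applies the results to the sine-Gordon and $\phi^4$ models, and Section 6 lists what remains open.

\section{Theoretical Setup}

The equation is
\begin{equation}\label{pde}
r[u]:=u_{tt}-u_{xx}+\eps\gamma(x)u_t+f(u)=0,\qquad x\in\R,\quad\eps>0 .
\end{equation}

\begin{assumption}\label{as1}
The function $f$ is real analytic, and $\phi$ is a nonconstant increasing solution of $\phi''=f(\phi)$ with finite limits $\phi_\pm$ and $f'(\phi_\pm)>0$. The function $\gamma\in L^1\cap W^{1,\infty}$ is real and not identically zero.
\end{assumption}

This assumption is in force throughout. The standard examples are $f=\sin u$ with $\phi=4\arctan e^x$, and $f=2(u^3-u)$ with $\phi=\tanh x$. We write $\phi_\xi=\phi(\cdot-\xi)$, $\|\cdot\|$ for the $L^2$ norm, and $\langle v,w\rangle=\int vw\,dx$.

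The map $\xi\mapsto\phi_\xi-\phi$ is analytic with values in $H^2$. Indeed, $(\phi,\phi')$ stays in a compact set, so the ODE continues $\phi$ holomorphically to a strip. Gronwall's inequality for $\phi'''=f'(\phi)\phi'$ shows that $\phi'$ decays exponentially in this strip, and Cauchy's estimates give the claim. In particular the \emph{effective damping}
\[
g(\xi)=\int\gamma(x)\phi'(x-\xi)^2\,dx
\]
is analytic. It is not identically zero, because the Fourier transform of $\phi'^2$ has only isolated zeros. Each zero of $g$ therefore has finite order.

Fix a center $x_0$ and put
\[
\psi=\phi'_{x_0},\qquad \cH=-\partial_x^2+f'(\phi_{x_0}),\qquad
\cP(\la)=\la^2+\eps\la\gamma+\cH .
\]
Since $\psi>0$ and $\cH\psi=0$, we have $\cH\ge0$, and $0$ is a simple isolated eigenvalue of $\cH$. We call $\la$ an \emph{eigenvalue} if $\cP(\la)$ has a nontrivial kernel in $H^2$. The kink is \emph{spectrally unstable} if there is an eigenvalue with $\re\la>0$. For $u=\phi_{x_0}+v$, equation \eqref{pde} reads
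\[
\cP(\partial_t)v+N(v)=0,\qquad N(v)=\sum_{n\ge2}\frac{f^{(n)}(\phi_{x_0})}{n!}\,v^n ,
\]
and the series converges in $L^2$ for $v$ small in $H^1$.

Equation \eqref{pde} is locally well posed for $(u-\phi,u_t)\in H^1\times L^2$. The kink $\phi_{x_0}$ is \emph{orbitally unstable} if there is $\delta>0$ such that data arbitrarily close to $(\phi_{x_0},0)$ produce solutions with
\[
\inf_\xi\|u(t)-\phi_\xi\|_{H^1}+\|u_t(t)\|\ge\delta\quad\text{for some }t>0 .
\]
A solution on $(-\infty,t_1]$ \emph{emanates from} $\phi_{x_0}$ if $u_t\not\equiv0$ and $(u-\phi_{x_0},u_t)\to0$ in $H^1\times L^2$ as $t\to-\infty$. Such a solution implies orbital instability. To see this, choose $t_2$ with $\delta:=\|u_t(t_2)\|>0$, and take as data the values of $(u,u_t)$ at earlier and earlier times.

\section{The quadratic eigenvalue problem}

Our first two lemmas hold for every $\eps>0$.

\begin{lemma}\label{le:res}
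Let $\eta>0$. There are finitely many eigenvalues with $\re\la\ge\eta$, and $\cP(\la):H^2\to L^2$ is invertible at all other points of this half plane. If no eigenvalue lies on the line $\re\la=\eta$, then on this line
\begin{equation}\label{resest}
|\la|\,\|v\|+\|v\|_{H^1}\le C\|\cP(\la)v\| .
\end{equation}
\end{lemma}

\begin{proof}
Set $a=\eps\gamma/2$ and $z_\pm=(\la+a\pm\partial_x)v$. Then
\[
(\la+a\mp\partial_x)z_\pm=\cP(\la)v+\big(a^2\mp a'-f'(\phi_{x_0})\big)v .
\]
The operator on the left is $\la\mp\partial_x$ conjugated by $\exp(\pm\int_0^xa)$, a bounded function with bounded reciprocal. Hence $\|z_\pm\|\le C_\eta(\|\cP(\la)v\|+\|v\|)$ for $\re\la\ge\eta$. Since $z_++z_-=2(\la+a)v$ and $z_+-z_-=2v'$, estimate \eqref{resest} follows for large $|\la|$ in this half plane.

Because $\gamma$ vanishes at infinity, $\cP(\la)(\la^2+\cH)^{-1}-1$ is compact and analytic for $\re\la>0$. The analytic Fredholm theorem gives the remaining claims.
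\end{proof}

Next we look at the origin. Let $Q$ be the orthogonal projection onto $\psi^\perp$. For small $|\la|$, the operator $Q\cP(\la)Q$ is invertible on $\psi^\perp$, so
\[
\cS(\la)=(Q\cP(\la)Q)^{-1}Q:L^2\to H^2\cap\psi^\perp
\]
is analytic. The function $\chi=\psi-\eps\la\cS(\la)\gamma\psi$ satisfies $Q\cP(\la)\chi=0$, and
\begin{equation}\label{D}
D(\la):=\langle\cP(\la)\chi,\psi\rangle
=\eps g(x_0)\la+\la^2\big(\|\psi\|^2-\eps^2\langle\cS(\la)\gamma\psi,\gamma\psi\rangle\big).
\end{equation}
Every small zero of $D$ is an eigenvalue, so $D\not\equiv0$ by Lemma \ref{le:res}. Thus, if $g(x_0)=0$,
\begin{equation}\label{dp}
D(\la)=d\la^{p+1}+O(\la^{p+2}),\qquad p\ge1,\quad d\in\R\setminus\{0\}.
\end{equation}
In this case $\gamma\psi$ is a nonzero element of $\psi^\perp$, and we define
\[
\eps_c^2=\frac{\|\psi\|^2}{\langle\cS(0)\gamma\psi,\gamma\psi\rangle}>0 .
\]
This number does not depend on $\eps$. It is the value at which the Jordan chain studied in \cite{DKKSS} becomes longer. By \eqref{D},
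\begin{equation}\label{p1}
\eps\ne\eps_c\quad\Longrightarrow\quad p=1,\qquad d=\|\psi\|^2(1-\eps^2/\eps_c^2).
\end{equation}

The following lemma uses the eigencurve argument familiar from indefinitely damped waves \cite{FK}.

\begin{lemma}\label{le:real}
If $g(x_0)<0$, or if $g(x_0)=0$ and $d<0$, then there is a positive eigenvalue.
\end{lemma}

\begin{proof}
For small $\la>0$ we have $\langle\cP(\la)\chi,\chi\rangle=D(\la)<0$. For large $\la$ the self-adjoint operator $\cP(\la)$ is positive definite. The bottom of its spectrum is continuous in $\la$, so it vanishes at some $\la_*>0$. The essential spectrum of $\cP(\la_*)$ lies in $[\la_*^2,\infty)$, so $\la_*$ is an eigenvalue.
\end{proof}

For the rest of this section we take $\eps$ small and work in the setting of \cite{DKKSS}. Nothing from here to the end of the section is needed in Section 4.

\begin{assumption}\label{as2}
$f'(\phi_+)=f'(\phi_-)=\sigma^2$ with $\sigma>0$, and $\gamma$ decays exponentially.
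\end{assumption}

Let $0=\sigma_0^2<\dots<\sigma_n^2<\sigma^2$ be the eigenvalues of $\cH$, with $\sigma_j\ge0$. Let $\psi_j$ be real normalized eigenfunctions, and put $A_j=\langle\gamma\psi_j,\psi_j\rangle$. Set $\mu=\sqrt{\la^2+\sigma^2}$ with $\re\mu>0$, and let $R(x,y;\mu)$ be the kernel of $(\cH-\sigma^2+\mu^2)^{-1}$. We use two standard facts about Schr\"odinger operators with exponentially decaying potentials \cite{DT,JN}.
\begin{enumerate}
\item[(R1)] $|R|\le C/(1+|\mu|)$ as long as $\mu$ stays away from $0$ and from the points $(\sigma^2-\sigma_j^2)^{1/2}$.
\item[(R2)] For each $\delta>0$, $R$ continues meromorphically to a neighborhood of $\mu=0$, with values in the kernels of size $O(e^{\delta(|x|+|y|)})$. It is regular at $0$ unless $\cH\Psi=\sigma^2\Psi$ has a bounded solution $\Psi\neq0$ (a \emph{resonance}). In that case, with $\Psi$ real and $\Psi(-\infty)^2+\Psi(\infty)^2=2$,
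\[
R(x,y;\mu)=\frac{\Psi(x)\Psi(y)}{2\mu}+R_0(x,y)+O(\mu).
\]
\end{enumerate}
In the resonant case we define the real numbers
\begin{equation}\label{AB}
A=\langle\gamma\Psi,\Psi\rangle,\qquad
B=-\frac12\iint\gamma(x)\Psi(x)R_0(x,y)\gamma(y)\Psi(y)\,dx\,dy .
\end{equation}
The next lemma follows the weak-coupling method of Simon and Klaus \cite{Si,Kl}. It is the one-dimensional counterpart of the expansions in \cite{BD}.

\begin{lemma}\label{le:edge}
Suppose that there is a resonance and that $\eps$ is small. If $B<0$, a fixed disc about $i\sigma$ contains no eigenvalue outside the ray $i[\sigma,\infty)$. If $B>0$, it contains exactly one, $\la_e$, and
\begin{equation}\label{edge}
\re\la_e=-\tfrac12\sigma^2AB\,\eps^3+O(\eps^5),\qquad
\im\la_e=\sigma+\tfrac18\sigma A^2\eps^2+O(\eps^4).
\end{equation}
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_1\gamma_2$ with $\gamma_1=|\gamma|^{1/2}$ and $|\gamma_2|=\gamma_1$, and put $K(\mu)=\gamma_2R(\mu)\gamma_1$. When $\la^2+\cH$ is invertible, $\la$ is an eigenvalue exactly when $1+\eps\la K(\mu)$ is singular. By (R2),
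\[
K(\mu)=(2\mu)^{-1}\gamma_2\Psi\,\langle\,\cdot\,,\gamma_1\Psi\rangle+K_1(\mu),
\]
where $K_1$ is analytic near $0$ in the Hilbert--Schmidt norm. So the eigenvalues near $i\sigma$ correspond to the roots with $\re\mu>0$ of
\begin{equation}\label{root}
2\mu+\eps\la\big\langle(1+\eps\la K_1(\mu))^{-1}\gamma_2\Psi,\gamma_1\Psi\big\rangle=0,
\qquad\la=i\sqrt{\sigma^2-\mu^2}.
\end{equation}
By Rouch\'e's theorem and the implicit function theorem, \eqref{root} has exactly one root $\mu(\eps)$ in a fixed disc, and this root is analytic in $\eps$. The equation is a power series in $\mu$ and $i\eps$ with real coefficients, so $\mu(-\eps)=\overline{\mu(\eps)}$. Expanding the inverse gives
\begin{equation}\label{mu}
\re\mu=\sigma^2B\eps^2+O(\eps^4),\qquad \im\mu=-\tfrac12\sigma A\eps+O(\eps^3).
\end{equation}
Finally, $\la^2=\mu^2-\sigma^2$ yields \eqref{edge}, since $\re\la\,\im\la=\re\mu\,\im\mu$.
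\end{proof}

\begin{theorem}\label{thm:count}
Let Assumption \ref{as2} hold, and suppose that $A_0,\dots,A_n\ne0$. If there is a resonance, suppose also that $B<0$ or $AB\ne0$. Then for small $\eps$ the number of eigenvalues with $\re\la>0$ is
\[
\mathbf 1_{\{A_0<0\}}+2\,\#\{1\le j\le n:A_j<0\}+2\cdot\mathbf 1_{\{A<0<B\}},
\]
where the last term is omitted if there is no resonance.
\end{theorem}

\begin{proof}
Remove small fixed discs about $0$, $\pm i\sigma_j$ and $\pm i\sigma$. In the rest of the right half plane, (R1) gives $\|\la K(\mu)\|\le C\|\gamma\|_{L^1}$, so there are no eigenvalues there for small $\eps$. If there is no resonance, (R2) gives the same conclusion near $\pm i\sigma$. Otherwise Lemma \ref{le:edge} and complex conjugation apply. By regular perturbation theory, as in \cite{DKKSS}, the other discs contain only the eigenvalues $0$, $-\eps A_0+O(\eps^2)$ and $\pm i\sigma_j-\eps A_j/2+O(\eps^2)$ for $1\le j\le n$.
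\end{proof}

\section{The nonlinear problem}

In this section $\eps>0$ is fixed and arbitrary. After translating $\gamma$ we may take $x_0=0$. We first show that an exponentially small error can always be removed.

\begin{lemma}\label{le:glue}
Let $\tilde u$ be real, with $\tilde u-\phi\in C^2((-\infty,t_0];H^2)$. Suppose that, for some $\rho>0$,
\[
\|\tilde u-\phi\|_{H^1}\to0,\qquad\|r[\tilde u]\|=O(e^{\rho t})\qquad\text{as }t\to-\infty .
\]
Then for each $\eta_1\in(0,\rho)$ there is a solution $u$ of \eqref{pde} on some interval $(-\infty,t_1]$ with
\[
\|u-\tilde u\|_{H^1}+\|u_t-\tilde u_t\|=O(e^{\eta_1t}).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{le:res} we can choose $\eta\in(\eta_1,\rho)$ so that \eqref{resest} holds on $\re\la=\eta$. Let $e^{-\eta t}h\in L^2(\R;L^2)$. The Fourier transform in $t$ and Plancherel's theorem give a solution $z=\mathcal Gh$ of $\cP(\partial_t)z=h$ with $e^{-\eta t}(z,z_t)\in L^2(\R;H^1\times L^2)$. It is real if $h$ is real.

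This solution satisfies $z_{tt}-z_{xx}+z=h_1$, where $h_1=h+(1-f'(\phi))z-\eps\gamma z_t$ lies in the same weighted space as $h$. The symbol of the free operator does not vanish for $\re\la=\eta$. Hence $z$ coincides with the free Duhamel integral of $h_1$ taken from $-\infty$. It follows that $(z,z_t)$ is continuous in $H^1\times L^2$ and that
\[
\|z\|_Z:=\|e^{-\eta t}z\|_{L^2H^1}+\sup_te^{-\eta t}\|(z,z_t)\|_{H^1\times L^2}
\le C\|e^{-\eta t}h\|_{L^2L^2}.
\]

Put $\tilde v=\tilde u-\phi$, and consider the map
\[
z\mapsto-\mathcal G\Big(\mathbf 1_{t\le t_1}\big(r[\tilde u]+N(\tilde v+z)-N(\tilde v)\big)\Big)
\]
on the unit ball of $Z$. As $t_1\to-\infty$, the weighted norm of $\mathbf 1_{t\le t_1}r[\tilde u]$ tends to zero. So does the Lipschitz constant of $N:H^1\to L^2$ on the arguments that occur. The map is thus a contraction of the ball for $t_1$ sufficiently negative, and its fixed point gives $u=\tilde u+z$.
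\end{proof}

A first consequence is a version of the familiar principle that spectral instability implies nonlinear instability.

\begin{lemma}\label{le:exp}
If the kink is spectrally unstable, then a solution emanates from it.
\end{lemma}

\begin{proof}
Let $\cP(\la)v=0$ with $\omega=\re\la>0$, and normalize $v$ so that $\re(\la v)\ne0$. Apply Lemma \ref{le:glue} to $\tilde u=\phi+\re(e^{\la t}v)$, with $\rho=2\omega$ and $\eta_1=3\omega/2$. Along a sequence $t\to-\infty$ we have $\|\tilde u_t\|=e^{\omega t}\|\re(\la v)\|$, so $u_t\not\equiv0$.
\end{proof}

When there is no unstable eigenvalue, we replace the single exponential by a superposition of slow ones. For $0<\rho\le1$ and $t<0$, set
\[
(\cL V)(t)=\int_0^\rho e^{\la t}V(\la)\,d\la,\qquad
e_s(\la)=\frac{\la^{s-1}}{\Gamma(s)}\quad(s>0).
\]
Let $Y_s$ be the space of continuous functions on $(0,\rho]$, with values in a given Banach space, for which $\|V\|_s=\sup\|V(\la)\|/e_s(\la)$ is finite. Write $(U*V)(\la)=\int_0^\la U(\la-\tau)V(\tau)\,d\tau$. Then
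\begin{gather*}
e_s*e_{s'}=e_{s+s'},\qquad\la e_s=se_{s+1},\qquad\partial_t\cL V=\cL(\la V),\\
\cL e_s=|t|^{-s}+O(e^{\rho t}),\qquad\|\cL V(t)\|\le\|V\|_s|t|^{-s}.
\end{gather*}
For $s'>s$, the inclusion $Y_{s'}\subset Y_s$ has norm $\rho^{s'-s}\Gamma(s)/\Gamma(s')$. This is the source of smallness below.

Let $F(v_1,\dots,v_k)$ be a power series without constant term in Banach space variables. We mean by this a sum of bounded multilinear monomials, those of degree $n$ having total norm at most $C^n$. Let $F[V_1,\dots,V_k]$ denote the series in which products are replaced by convolutions. We give each variable $v_i$ a \emph{weight} $s_i>0$. The weight of a monomial is the sum of the weights of its factors.

\begin{lemma}\label{le:calc}
Suppose that every monomial of $F$ has weight at least $s$. Then $F[\,\cdot\,]$ is bounded and Lipschitz from bounded subsets of $\prod Y_{s_i}$ into $Y_s$, with constants independent of $\rho$. Moreover,
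\[
F(\cL V_1,\dots,\cL V_k)=\cL\big(F[V_1,\dots,V_k]\big)+O(e^{\rho t})\qquad\text{as }t\to-\infty .
\]
\end{lemma}

\begin{proof}
On a bounded set, a convolution monomial of degree $n$ and weight $s'$ is bounded by its norm times $C_1^ne_{s'}$. We have $e_{s'}\le e_s\,\Gamma(s)/\Gamma(s')$ on $(0,1]$ and $s'\ge n\min s_i$. The growth of $\Gamma$ therefore makes the series converge in $Y_s$. Differences are estimated in the same way, with an extra factor $n$.

For the last claim, extend the $V_i$ by zero to $\la>\rho$. A monomial in the $\cL V_i$ is then the Laplace integral over $(0,\infty)$ of the corresponding convolution. For $t\le t_0<0$, the part of this integral over $(\rho,\infty)$ is at most the norm of the monomial times $C_1^n|t_0|^{-s'}e^{\rho(t-t_0)}$. These bounds are summable if $|t_0|$ is large.
\end{proof}

Now suppose that $g$ has a zero of order $m$ at $0$, and write
\[
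G(X):=\eps\int_0^Xg(\xi)\,d\xi=\kappa X^{m+1}+O(X^{m+2}),\qquad\kappa\ne0 .
\]
With $p$ and $d$ as in \eqref{dp}, the center of a slow kink should obey, to leading order, $d\,\partial_t^pX+\kappa X^{m+1}=0$. This equation has the solution $X=c|t|^{-\alpha}$ if
\begin{equation}\label{c}
\alpha=\frac pm,\qquad\kappa c^m=-d\,\alpha(\alpha+1)\cdots(\alpha+p-1).
\end{equation}
The next lemma is the main step.

\begin{lemma}\label{le:slow}
Suppose that $p=1$ or $m=1$, and that \eqref{c} has a real solution $c$. Then for some $\rho>0$ there is a real function $\tilde u=\phi_{X(t)}+w(t)$, smooth in $t<0$, such that as $t\to-\infty$
\begin{gather*}
\|r[\tilde u]\|=O(e^{\rho t}),\qquad X\sim c|t|^{-\alpha},\qquad\dot X\sim\alpha c|t|^{-\alpha-1},\\
\|w\|_{H^2}+|t|\,\|w_t\|_{H^2}=O(|t|^{-\alpha-1}).
\end{gather*}
\end{lemma}

\begin{proof}
\emph{Step 1: two equations.} We look for $w\perp\psi$. With $\Phi=\phi_X-\phi$, direct substitution gives
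\begin{equation}\label{eqr}
r[\tilde u]=\cP(\partial_t)(w-X\psi)+\cN,
\end{equation}
where
\[
\cN=-(\ddot X+\eps\gamma\dot X)(\phi'_X-\psi)+\dot X^2\phi_X''+N(\Phi+w)-N(\Phi).
\]
The function $(f(\tilde u)-\tilde u_{xx})\tilde u_x$ is an exact derivative. Its integral depends only on the limits $\phi_\pm$, and it vanishes for $\tilde u=\phi$. This gives the momentum identity $\langle r[\tilde u],\tilde u_x\rangle=\langle\tilde u_{tt}+\eps\gamma\tilde u_t,\tilde u_x\rangle$, that is,
\begin{equation}\label{eqm}
\langle r[\tilde u],\tilde u_x\rangle
=-\|\psi\|^2\ddot X-\eps g(X)\dot X+\eps\langle w_t,\gamma\psi\rangle+\cM,
\end{equation}
where
\[
\cM=\langle w_{tt}+\eps\gamma w_t,\ \phi'_X-\psi+w_x\rangle
+\langle\dot X^2\phi''_X-(\ddot X+\eps\gamma\dot X)\phi'_X,\ w_x\rangle .
\]
Both $\cN$ (with values in $L^2$) and $\cM$ are power series in $X\in\R$, $w\in H^2$ and their first two time derivatives. Give $X$ the weight $\alpha$ and $w$ the weight $\alpha+1$, and let each time derivative add $1$. By inspection, every monomial of $\cN$ has weight at least $2\alpha+1$, and every monomial of $\cM$ has weight at least $2\alpha+2$.

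We set $X=\cL\hat X$ and $w=\cL\hat w$ with $\hat X\in Y_\alpha$ and $\hat w\in Y_{\alpha+1}$. Let $\hat\cN$ and $\hat\cM$ be the corresponding convolution series, with $\partial_t$ replaced by $\la$. Multiplication by $\la$ is a derivation for the convolution product, so $\eps g(X)\dot X$ corresponds to $\la G[\hat X]$. We shall solve, on $(0,\rho]$,
\begin{align}
&\hat w=\eps\la\hat X\,\cS(\la)\gamma\psi-\cS(\la)\hat\cN,\label{Bw}\\
&\|\psi\|^2\la^2\hat X+\la G[\hat X]-\eps\la\langle\hat w,\gamma\psi\rangle=\hat\cM .\label{BX}
\end{align}
These are the transforms of $Qr[\tilde u]=0$ and $\langle r[\tilde u],\tilde u_x\rangle=0$.

\emph{Step 2: elimination of $\hat w$.} Let $\hat X$ range over the ball of radius $|c|+1$ in $Y_\alpha$. The first term in \eqref{Bw} is bounded in $Y_{\alpha+1}$, uniformly for small $\rho$. By Lemma \ref{le:calc}, the second is bounded and Lipschitz into $Y_{2\alpha+1}$. As a map into $Y_{\alpha+1}$, its size and Lipschitz constant are therefore $O(\rho^\alpha)$. For small $\rho$ the contraction principle gives a solution $\hat w\perp\psi$ which is bounded and Lipschitz in $\hat X$, uniformly in $\rho$.

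Insert \eqref{Bw} into \eqref{BX}, use \eqref{D} with $g(0)=0$, and divide by $\la$. The result is
\begin{equation}\label{red}
d\la^p\hat X+\kappa\hat X^{*(m+1)}=\cE(\hat X),
\end{equation}
where
\[
\cE=\Big(\frac{\hat\cM}{\la}-\eps\langle\cS\hat\cN,\gamma\psi\rangle\Big)
-\Big(\frac{D(\la)}{\la}-d\la^p\Big)\hat X
-\Big(G[\hat X]-\kappa\hat X^{*(m+1)}\Big).
\]
The three terms are bounded and Lipschitz into $Y_{2\alpha+1}$, $Y_{\alpha+p+1}$ and $Y_{2\alpha+p}$, respectively. Because $p=1$ or $m=1$, all three indices are at least $\alpha+p+1/m$.

\emph{Step 3: the reduced equation.} By \eqref{c}, the left side of \eqref{red} vanishes at $\hat X=ce_\alpha$. Put $\hat X=ce_\alpha+b$ with $b\in Y_{\alpha+\theta}$, where $0<\theta<1/m$ is chosen below. Then \eqref{red} becomes
\begin{equation}\label{b}
d\la^pb+(m+1)\kappa c^me_p*b
=\cE(\hat X)-\kappa\sum_{k=2}^{m+1}\binom{m+1}{k}(ce_\alpha)^{*(m+1-k)}*b^{*k}.
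\end{equation}
We claim that the left side has a right inverse $Y_{\alpha+p+\theta}\to Y_{\alpha+\theta}$ with norm independent of $\rho$.

The function $y=e_p*b$ is the $p$-fold primitive of $b$. So we have to solve the Euler equation
\[
d\la^py^{(p)}+(m+1)\kappa c^my=h,\qquad h=O(\la^s),\quad s=\alpha+p+\theta-1 .
\]
In the variable $\tau=\log(\la/\rho)\le0$, the operator is $d\prod_{k=1}^p(\partial_\tau-z_k)$, with roots $z_k$ that do not depend on $\rho$ or $\theta$. Choose $\theta$ so that $\re z_k\ne s$ for all $k$. Each factor then has a bounded right inverse on the functions of size $O(e^{s\tau})$: integrate from $-\infty$ if $\re z_k<s$, and from $0$ if $\re z_k>s$. Composing these inverses and taking real parts, we obtain $y$, linear in $h$, with
\[
|\la^jy^{(j)}(\la)|\le C\la^s\sup_{(0,\rho]}|\la^{-s}h|,\qquad0\le j\le p .
\]
Since $s>p-1$, the derivatives of $y$ of order less than $p$ vanish at $0$. Hence $b=y^{(p)}$ belongs to $Y_{\alpha+\theta}$ and satisfies $e_p*b=y$. This proves the claim.

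On the unit ball of $Y_{\alpha+\theta}$, the right side of \eqref{b} is bounded and Lipschitz into $Y_{\alpha+p+\theta'}$, where $\theta'=\min(1/m,2\theta)>\theta$. As a map into $Y_{\alpha+p+\theta}$, its size and Lipschitz constant are $O(\rho^{\theta'-\theta})$. For small $\rho$ the contraction principle solves \eqref{b}, and with it \eqref{Bw}--\eqref{BX}.

\emph{Step 4: return to the time variable.} The asymptotics of $X$ and $w$ follow from $b\in Y_{\alpha+\theta}$ and $\hat w\in Y_{\alpha+1}$. By \eqref{eqr}, \eqref{eqm} and Lemma \ref{le:calc},
\[
\|Qr[\tilde u]\|=O(e^{\rho t}),\qquad\langle r[\tilde u],\tilde u_x\rangle=O(e^{\rho t}).
\]
Write $r[\tilde u]=Qr[\tilde u]+\zeta(t)\psi$. Since $\tilde u_x\to\psi$ in $L^2$, these two bounds give $\zeta=O(e^{\rho t})$.
\end{proof}

We can now state the main result, for an arbitrary center $x_0$.

\begin{theorem}\label{thm:main}
Let Assumption \ref{as1} hold, let $\eps>0$, and let $x_0$ belong to the closure of $\{\xi:g(\xi)<0\}$. If $g(x_0)=g'(x_0)=0$, suppose in addition that $\eps\ne\eps_c$. Then a solution $u$ of \eqref{pde} emanates from $\phi_{x_0}$, and this kink is orbitally unstable.

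If $g$ has a zero of order $m$ at $x_0$ and $d>0$ (in particular, if $\eps<\eps_c$), then $u$ can be chosen so that, as $t\to-\infty$,
\[
\|u(t)-\phi_{x_0+X(t)}\|_{H^1}=O(|t|^{-\alpha-1}),\qquad X(t)\sim c|t|^{-\alpha},
\]
with $\alpha$ and $c$ given by \eqref{c}.
\end{theorem}

\begin{proof}
If $g(x_0)<0$, or if $g(x_0)=0$ and $d<0$, apply Lemmas \ref{le:real} and \ref{le:exp}.

In the remaining case $g(x_0)=0$ and $d>0$. Since $g$ takes negative values arbitrarily near $x_0$, either $m$ is odd or $\kappa<0$. In both cases \eqref{c} has a real solution $c\ne0$. By the hypothesis and \eqref{p1}, we have $m=1$ or $p=1$. Lemmas \ref{le:slow} and \ref{le:glue} give a solution $u$ with the stated asymptotics. It satisfies $\|u_t\|\sim\alpha|c|\,\|\psi\|\,|t|^{-\alpha-1}$, so it emanates from the kink.
\end{proof}

\begin{corollary}\label{cor}
Suppose that $\phi'$ is even and $\gamma$ is odd.
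\begin{enumerate}
\item The centered kink is orbitally unstable for every $\eps\in(0,\infty)\setminus\{\eps_c\}$.
\item If moreover $\gamma\le0$ and $\phi''<0$ on $x>0$, then every kink with $x_0\ge0$ is orbitally unstable for every $\eps>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The function $g$ is odd, analytic and not identically zero. It therefore takes negative values arbitrarily near $0$, which gives (1). Under the hypotheses of (2), $g'(0)=-4\int_0^\infty\gamma\phi'\phi''\,dx<0$, and for $\xi>0$
\[
g(\xi)=\int_0^\infty\gamma(x)\big(\phi'(x-\xi)^2-\phi'(x+\xi)^2\big)\,dx<0 .\qedhere
\]
\end{proof}

\begin{remark}
In case (2) with $\eps<\eps_c$, the centered kink departs toward the gain side according to
\[
X(t)\sim\frac{2\|\phi'\|^2}{\eps|g'(0)|}\Big(1-\frac{\eps^2}{\eps_c^2}\Big)\frac1{|t|}.
\]
The factor in parentheses comes from the deformation $w$ of the profile. It is absent from the collective coordinate equation of \cite{K,SDBK}.
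\end{remark}

\section{The sine-Gordon and $\phi^4$ examples}

Corollary \ref{cor}(2) applies to both models whenever $\gamma$ is odd and $\gamma\le0$ on $x>0$. It remains to examine the lossy side. Throughout this section $\gamma$ is odd and decays exponentially.

Write $T=\tanh x$ and $S=\sech x$. For the kink at the origin, the Green's function of either model is
\[
R(x,y;\mu)=\frac{J(x,\mu)J(y,-\mu)}{2\mu\,q(\mu)},\qquad x>y,
\]
with the following data:
\[
\begin{array}{lll}
\text{sine-Gordon:}&J=e^{-\mu x}(T+\mu),&q=1-\mu^2,\\[2pt]
&\Psi=T,&\Theta=xT-1,\\[4pt]
\phi^4:&J=e^{-\mu x}\big(\Psi+\tfrac32\mu T+\tfrac12\mu^2\big),&q=(1-\mu^2)(1-\mu^2/4),\\[2pt]
&\Psi=\tfrac12(3T^2-1),&\Theta=x\Psi-\tfrac32T .
\end{array}
\]
In both cases $J=\Psi-\mu\Theta+O(\mu^2)$. Translating $\Psi$ and $\Theta$ to the center $x_0$, we obtain from \eqref{AB}
\begin{equation}\label{Bex}
B(x_0)=\frac12\iint_{x>y}\gamma(x)\gamma(y)\Psi(x)\Psi(y)
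\big[\Theta(x)\Psi(y)-\Psi(x)\Theta(y)\big]\,dx\,dy .
\end{equation}

For sine-Gordon, $\psi_0^2=S^2/2$ and $\Psi^2=1-2\psi_0^2$. For $\phi^4$, $\psi_0^2=\frac34S^4$, $\psi_1^2=\frac32S^2T^2$ and $\Psi^2=1-\psi_0^2-2\psi_1^2$. Since $\int\gamma=0$, it follows that
\begin{equation}\label{sum}
A=-2A_0\quad(\text{sine-Gordon}),\qquad A=-A_0-2A_1\quad(\phi^4).
\end{equation}
So whenever all discrete modes are damped, the threshold mode feels a net gain. By Theorem \ref{thm:count}, such a kink is spectrally stable for small $\eps$ if $B(x_0)<0$, and spectrally unstable if $B(x_0)>0$.

Far from the interface, dominated convergence in \eqref{Bex} gives
\begin{equation}\label{far}
\lim_{|x_0|\to\infty}B(x_0)=\frac12\iint_{x>y}(x-y)\gamma(x)\gamma(y)\,dx\,dy
=-\frac12\int\Big(\int_{-\infty}^x\gamma\Big)^2dx<0 .
\end{equation}
At $x_0=0$ the function $\gamma\Psi^2$ is odd and $\gamma\Psi\Theta$ is even. For sine-Gordon, \eqref{Bex} then reduces to
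\begin{equation}\label{B0}
B(0)=2\int_0^\infty\gamma(x)\,h(x)\int_x^\infty\gamma(y)\tanh^2y\,dy\,dx,\qquad h=T(1-xT).
\end{equation}
Let $x_*$ be the positive root of $x\tanh x=1$, so that $1.19<x_*<1.2$. Formula \eqref{B0} shows that $B(0)>0$ for every odd profile that has one sign on $x>0$ and is supported in $[-x_*,x_*]$. The profile used in \cite{DKKSS} requires an estimate.

\begin{lemma}\label{le:gauss}
For the sine-Gordon model with $\gamma=-xe^{-x^2/2}$, we have $B(0)>0$.
\end{lemma}

\begin{proof}
By \eqref{B0},
\[
B(0)=\int_0^\infty2xe^{-x^2}h(x)M(x)\,dx,\qquad
M(x)=1-e^{x^2/2}\int_x^\infty ye^{-y^2/2}\sech^2y\,dy .
\]
We have $T\ge xS$, and $1+\frac75S\ge\frac{12}5S^{7/12}$ by the weighted arithmetic-geometric mean inequality. Since $\frac75+\frac7{12}<2$, it follows that
\[
-\big(e^{-x^2/2}S^{7/5}\big)'=e^{-x^2/2}S^{7/5}\big(x+\tfrac75T\big)\ge\tfrac{12}5\,xe^{-x^2/2}S^2 .
\]
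Integration gives $\frac7{12}\le M\le1$.

Let $\ell$ be the continuous piecewise linear function with $\ell(0)=\ell(1.19)=0$, $\ell(0.4)=\ell(0.8)=0.18$, and slope $-1.2$ on $(1.19,\infty)$. We claim that $hM\ge\ell$.

On $[0,x_*]$ we have $h\ge0$ and $h''=-2S^2(x+3h)\le0$. The values $\tanh0.4=0.3799\ldots$ and $\tanh0.8=0.6640\ldots$ give $h(0.4),h(0.8)>0.31$. By concavity, $hM\ge\frac7{12}h\ge\ell$ on $[0,1.19]$.

Next, $(xT)''=2S^2(1-xT)$, so $(xT)'$ is largest at $x_*$, where it equals $x_*<1.2$. For $x\ge1.19$ we therefore have $1-xT\ge\ell$. There $\ell\le0$ and $0\le TM\le1$, so again $hM\ge\ell$.

Integrating by parts, $B(0)\ge\int_0^\infty e^{-x^2}\ell'(x)\,dx$. The tabulated values $\erf0.4>0.428$, $\erf0.8>0.742$ and $0.907<\erf1.19<0.908$ now give
\[
\frac2{\sqrt\pi}B(0)\ge0.45\cdot0.428-\frac6{13}\cdot0.166-1.2\cdot0.093>0.004 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:gauss}
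Consider the sine-Gordon model with $\gamma=-xe^{-x^2/2}$, whose lossy side is $x<0$. There are $\eps_0,x_1,x_2>0$ with the following properties.
\begin{enumerate}
\item If $0<\eps<\eps_0$ and $-x_1<x_0<0$, the kink has a conjugate pair of eigenvalues near $\pm i$ whose real part is positive and comparable to $\eps^3|x_0|$.
\item If $0<\eps<\eps_0$, every kink with $x_0>-x_1$ is orbitally unstable.
\item If $x_0<-x_2$, the kink is spectrally stable for all sufficiently small $\eps$, depending on $x_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The kernel $R$ is analytic in $x_0$, so the root $\mu(\eps,x_0)$ of \eqref{root} is jointly analytic near $(0,0)$. At $x_0=0$, the reflection $x\mapsto-x$ shows that \eqref{root} is invariant under $\eps\mapsto-\eps$. Hence $\mu(\eps,0)$ is real. Together with \eqref{mu}, \eqref{sum} and $A_0=g(x_0)/\|\psi\|^2$, this gives
\[
\re\mu=\eps^2\big(B(0)+O(|x_0|+\eps^2)\big),\qquad
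\im\mu=\eps x_0\Big(\frac{g'(0)}{\|\psi\|^2}+O(|x_0|+\eps^2)\Big).
\]
We have $B(0)>0$ by Lemma \ref{le:gauss}, and $g'(0)<0$. So both quantities are positive for small $\eps>0$ and small $x_0<0$. The identity $\re\la\,\im\la=\re\mu\,\im\mu$ proves (1).

Part (2) follows from (1), Lemma \ref{le:exp} and Corollary \ref{cor}. For (3), note that $A_0>0$ for all $x_0<0$, and apply \eqref{far} and Theorem \ref{thm:count}.
\end{proof}

\section{Conclusions and Future Challenges}

Purely imaginary spectrum does not make the centered kink stable. An exact solution leaves it at an algebraic rate, however weak the gain and loss may be. The lossy side is not automatically safe either. In the two classical models, balanced gain and loss force the threshold mode to feel a gain whenever the discrete modes are damped, and spectral stability for small $\eps$ then depends on the sign of \eqref{Bex}.

Several questions are not answered here. Theorem \ref{thm:main} omits the doubly degenerate case $g(x_0)=g'(x_0)=0$, $\eps=\eps_c$, in which further terms enter the leading balance. Its proof uses the analyticity of $f$, and merely smooth nonlinearities would need another argument. The count in Theorem \ref{thm:count} is restricted to small $\eps$ and to nonvanishing coefficients. Finally, we have followed the emanating solution only while it stays near the kink, and its behavior at later times remains to be described.

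\end{document}
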